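# Linear Relations among the Weight Functions of $U_q(\widetilde{\mathfrak{gl}_2})$ at Arbitrary Resonances

Claude

*Autonomous unpublished manuscript*

## Introduction

Jing's identity [J] is a linear relation among certain symmetric polynomials. Tarasov [T] extended it to the weight functions $P_\lambda(t_1,\dots,t_\ell)$, which depend on parameters $\eta$, $x_1,\dots,x_n$, $y_1,\dots,y_n$. For each pair $i<j$ with $x_j=\eta^{\ell-1}y_i$ he gave one explicit identity
$$\sum_\lambda c_\lambda\,P_\lambda(t_1,\dots,t_\ell)=0, \tag{I}$$
together with its elliptic analogue. By a determinant formula from [TV], nontrivial identities (I) exist exactly when $x_j=\eta^sy_i$ for some $i<j$ and $0\le s<\ell$, and it is remarked in [T] that the construction extends to $s<\ell-1$. When several such resonances occur together, the determinant does not give the number of identities. The identities of [T] can then coincide, and new ones appear.

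In this note we find the number of independent identities (I) for all nonzero $x_m,y_m$, and describe the span of the weight functions by vanishing conditions, see Theorem 1.1. The number is given by a product formula whose exponents come from minimum weight matchings of resonances. The exact set of $\eta$ for which the formula holds is found in Proposition 1.3. Theorem 1.2 gives a family of explicit identities containing those of [T], and shows that it is complete if there are no resonances with $j\le i$. Without that assumption we obtain the number of identities, but not a spanning set in closed form.

In Section 3 we deduce the character and the defining relations of the submodule generated by the highest vector in an arbitrarily ordered tensor product of evaluation modules. Section 4 contains the elliptic versions of both theorems.

Two other works are close to this one. The spaces used in Section 2 are difference and elliptic analogues of the spaces by which B. Feigin and E. Feigin [FF] describe fusion products. Proposition 2.3 is an analogue of their dimension theorem, with a different proof. Droschl [D] describes Whittaker models of products of standard modules of $p$-adic $GL_N$ by generic extensions of quiver representations. The case of finite-dimensional factors in Section 3 is a quantum loop counterpart of his result. Our rule for lengthening a string is the known rule for generic extension by a simple representation, see [DD]. The results of these papers are not used in the proofs.

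## 1. Polynomial identities

Fix positive integers $\ell,n$ and nonzero complex numbers $\eta$, $x_1,\dots,x_n$, $y_1,\dots,y_n$. Let $\mathcal P_{\ell,n}$ be the set of integer sequences $n\ge\lambda_1\ge\dots\ge\lambda_\ell\ge1$, and let $\omega_{m,\lambda}$ be the number of parts of $\lambda$ equal to $m$. Set
$$X_m(u)=\prod_{i<m}(u-y_i)\prod_{j>m}(u-x_j),\qquad X'_m(u)=\prod_{i<m}(u-x_i)\prod_{j>m}(u-y_j),$$
$$r_\lambda=\prod_{m=1}^n\prod_{s=1}^{\omega_{m,\lambda}}\frac{1-\eta}{1-\eta^s},\qquad N_\lambda=r_\lambda^{-1}\prod_{m=1}^n\prod_{s=0}^{\omega_{m,\lambda}-1}(x_m-\eta^sy_m),$$
$$P_\lambda(t)=r_\lambda\sum_{\pi\in S_\ell}\prod_{a=1}^\ell X_{\lambda_a}(t_{\pi_a})\prod_{a<b}\frac{t_{\pi_a}-\eta t_{\pi_b}}{t_{\pi_a}-t_{\pi_b}},$$
$$P'_\lambda(t)=r_\lambda\sum_{\pi\in S_\ell}\prod_{a=1}^\ell X'_{\lambda_a}(t_{\pi_a})\prod_{a<b}\frac{\eta t_{\pi_a}-t_{\pi_b}}{t_{\pi_a}-t_{\pi_b}}.$$
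These are the functions of [T], with the common factor $t_1\cdots t_\ell$ removed from $P_\lambda$. They lie in the space $\mathcal F$ of symmetric polynomials of degree less than $n$ in each variable, and $\dim\mathcal F=\#\mathcal P_{\ell,n}=\binom{n+\ell-1}{\ell}$. Let $W\subset\mathcal F$ be the span of the $P_\lambda$.

Summing over permutations of equal parts by [M, III (1.4)] gives
$$P_\lambda(t)=\sum_\varphi\prod_{a}X_{\varphi_a}(t_a)\prod_{\varphi_a>\varphi_b}\frac{t_a-\eta t_b}{t_a-t_b}, \tag{1.1}$$
where $\varphi$ runs over the distinct rearrangements of $\lambda$. This defines $P_\lambda$ for every $\eta$.

A *resonance* is a pair $(i,j)$ with $i<j$ and $x_j=\eta^{d-1}y_i$ for some integer $d\ge1$. The least such $d$ is its *length* $d_{ij}$. A *matching* is a set of resonances with distinct first indices and distinct second indices. Let $r$ be the largest size of a matching, and let $\mu_k$ be the least total length of a matching of size $k$. Set
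$$d_k=\mu_k-\mu_{k-1}\quad(1\le k\le r),\qquad F(T)=\frac{(1-T^{d_1})\cdots(1-T^{d_r})}{(1-T)^n}. \tag{1.2}$$
We write $[T^\ell]F$ for the coefficient of $T^\ell$.

A *string* is a sequence $\sigma=[c;k]=(c,\eta c,\dots,\eta^{k-1}c)$ with $c\ne0$. Its length is $|\sigma|=k$ and its *end* is $\eta^{k-1}c$. One string is *contained* in another if it is a block of consecutive terms. Let $\kappa(\sigma)$ be the largest size of a matching such that $[y_i;d_{ij}]$ is contained in $\sigma$ for each of its resonances $(i,j)$.

For a symmetric function $f$ and $\sigma=[c;k]$, let $\operatorname{ord}_\sigma f$ be the order of zero at $u=c$ of
$$f(u,\eta u,\dots,\eta^{k-1}u,t_{k+1},t_{k+2},\dots)$$
for generic values of the remaining variables.

**Theorem 1.1.** *Let $\eta^k\ne1$ for $k=1,\dots,\ell$. Then for all $x,y$:*

a) *$W=\{f\in\mathcal F\mid \operatorname{ord}_\sigma f\ge\kappa(\sigma)\text{ for all strings }\sigma\text{ with }|\sigma|\le\ell\}$.*

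b) *$\dim W=[T^\ell]F$. Thus there are exactly $\binom{n+\ell-1}{\ell}-[T^\ell]F$ linearly independent identities* (I).

**Theorem 1.2.** *Let $\eta^k\ne1$ for $k=1,\dots,\ell$. For every string $[c;k]$ with $k\le\ell$, every $0\le d<\kappa([c;k])$ and all $v_{k+1},\dots,v_\ell$,*
$$\sum_{\lambda\in\mathcal P_{\ell,n}}N_\lambda\;\frac{\partial^d}{\partial u^d}P'_\lambda(u,\eta u,\dots,\eta^{k-1}u,v_{k+1},\dots,v_\ell)\Big|_{u=c}\;P_\lambda(t)=0. \tag{1.3}$$
*If in addition*
$$x_j\ne\eta^sy_i\qquad\text{for all } j\le i,\quad 0\le s<\ell, \tag{1.4}$$
*then every identity* (I) *is a linear combination of the identities* (1.3).

**Proposition 1.3.** *For given $\ell$ and $\eta$, the equality $\dim W=[T^\ell]F$ holds for all $n,x,y$ if and only if $\eta$ is not a root of unity of order $2,\dots,\ell$.*

The proofs are given in Section 2.

*Remark.* For $k=\ell$ the coefficient in (1.3) is, up to a common nonzero factor,
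$$\prod_{m=1}^n\prod_{s=0}^{\omega_{m,\lambda}-1}(x_m-\eta^sy_m)\cdot\frac{\partial^d}{\partial u^d}\prod_{a=1}^\ell X'_{\lambda_a}(\eta^{\ell-a}u)\Big|_{u=c}.$$
The case $d=0$, $c=y_i=\eta^{1-\ell}x_j$ is identity (2.6) of [T]. It gives Theorem 1.1 of that paper after cancellation of a common factor.

**Example.** Let $\ell=1$, $n=4$, $y_1=y_2=x_3=x_4$, the other parameters being generic. The four identities of [T] all reduce to $P_{(2)}=P_{(3)}$. But $F=(1-T)^{-2}$, so there are two independent identities. They are given by (1.3) with $d=0,1$.

**Example.** Let $n=3$, $y_2=1$, $y_1=x_3=\eta$, $x_2=\eta^2$, with $\eta$ not a root of unity. Then $d_{13}=1$ and $d_{12}=d_{23}=2$. Hence $(d_1,d_2)=(1,3)$ and $\dim W=\min(\ell+1,3)$. The exponent $3$ is not the length of any resonance.

## 2. Proofs of the theorems

To cover Section 4 as well, we work in two settings.

**(P)** Here $\theta(u)=1-u$, $G=\mathbb C^\times$ and $C=\mathbb P^1$. The space $H(n,\beta)$ consists of the polynomials of degree less than $n$, for every $\beta$.

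**(E)** Here $0<|p|<1$, $\theta(u)=(u;p)_\infty(p/u;p)_\infty(p;p)_\infty$ and $G=C=\mathbb C^\times/p^{\mathbb Z}$. For $\beta\neq0$ the space $H(n,\beta)$ consists of the holomorphic functions on $\mathbb C^\times$ with $f(pu)=\beta(-u)^{-n}f(u)$.

In both settings $\dim H(n,\beta)=n$. For $n\ge2$ the elements vanishing at $c$ form the proper subspace $\theta(u/c)H(n-1,\beta/c)$. Strings and resonances are taken in $G$. Except in the proof of Proposition 1.3, we assume
$$\eta^k\ne1\ \text{ in } G,\qquad k=1,\dots,\ell. \tag{2.1}$$

For $0\le h\le\ell$ let $\mathcal F_h(n,\beta)$ be the space of symmetric functions of $t_1,\dots,t_h$ lying in $H(n,\beta)$ in each variable, with $\mathcal F_0=\mathbb C$. Put $\zeta(u,v)=\theta(\eta v/u)/\theta(v/u)$. For $g\in\mathcal F_{h-1}(n,\beta/\eta)$ and $X\in H(n,\eta^{h-1}\beta)$ set
$$(g*X)(t_1,\dots,t_h)=\sum_{b=1}^h g(t_1,\dots,\widehat{t_b},\dots,t_h)\,X(t_b)\prod_{a\ne b}\zeta(t_a,t_b).$$
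The poles cancel by symmetry, and comparison of degrees or multipliers gives $g*X\in\mathcal F_h(n,\beta)$.

Write $\sigma^-$ for $\sigma$ without its end, and $\sigma^+$ for $\sigma$ with the next term appended. We put $\operatorname{ord}_\sigma g=\infty$ if $g=0$ or if $g$ has fewer than $|\sigma|$ variables. A nonzero function has order $0$ on the empty string.

**Lemma 2.1.** *Let $\sigma$ be a string with end $c$ and $1\le|\sigma|\le h$. Then*
$$\operatorname{ord}_\sigma(g*X)\ge\min\{\operatorname{ord}_\sigma g,\ \operatorname{ord}_{\sigma^-}g+\operatorname{ord}_cX\}.$$
*Equality holds if the second number is smaller than the first.*

*Proof.* Let $k=|\sigma|$ and substitute $t_a=\eta^{a-1}u$ for $a\le k$. No denominator vanishes, by (2.1). The terms with $b<k$ contain the factor $\zeta(t_{b+1},t_b)=0$. The terms with $b>k$ have order at least $\operatorname{ord}_\sigma g$. In the term with $b=k$ we have $\prod_{a<k}\zeta(t_a,t_k)=\theta(\eta^k)/\theta(\eta)\ne0$, so its order is exactly $\operatorname{ord}_{\sigma^-}g+\operatorname{ord}_cX$. $\square$

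A *family* $\Phi$ is a finite multiset of nonempty strings. Let $\kappa_\Phi(\sigma)$ be the number of its members contained in $\sigma$, and let $\varepsilon_\Phi(c)$ be the number of its members with end $c$. Define
$$U_h(\Phi;n,\beta)=\{f\in\mathcal F_h(n,\beta)\mid\operatorname{ord}_\sigma f\ge\kappa_\Phi(\sigma)\ \text{ for } 1\le|\sigma|\le h\}.$$
We omit $n,\beta$ when they are clear. We write $\Psi+\tau$ for the family $\Psi$ with $\tau$ added. If $\tau$ is empty, we put $U_h(\Psi+\tau)=0$.

**Lemma 2.2.** *Let $\Phi=\Psi+\tau$, where $\tau$ has end $b$ and is a longest member of $\Phi$ with that end. Put $\Phi^\pm=\Psi+\tau^\pm$. Let $\nu:G\to\mathbb Z_{\ge0}$ satisfy $\nu\ge\varepsilon_\Psi$ and $\nu(b)=\varepsilon_\Psi(b)$.*

a) *For a string $\sigma$ with end $c$ and $1\le|\sigma|\le\ell$,*
$$\kappa_{\Phi^+}(\sigma)=\min\{\kappa_\Phi(\sigma),\ \kappa_\Phi(\sigma^-)+\nu(c)\}.$$

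b) *If $\operatorname{ord}_cX=\nu(c)$ for all $c\in G$, then $g\mapsto g*X$ induces an injective map*
$$U_{h-1}(\Phi)/U_{h-1}(\Phi^-)\longrightarrow U_h(\Phi^+)/U_h(\Phi). \tag{2.2}$$

*Proof.* Call $\sigma$ *critical* if $\tau$ is a final block of $\sigma$. The difference $\kappa_\Phi(\sigma)-\kappa_{\Phi^+}(\sigma)$ is $1$ for critical $\sigma$ and $0$ otherwise. The difference $\kappa_\Phi(\sigma)-\kappa_\Phi(\sigma^-)$ counts the members with end $c$ and length at most $|\sigma|$. It equals $\nu(b)+1$ for critical $\sigma$, because $\tau$ is longest, and it is at most $\nu(c)$ otherwise. This proves a).

Let $g\in U_{h-1}(\Phi)$. By a) and Lemma 2.1, $g*X\in U_h(\Phi^+)$. Let $\sigma$ be critical, $|\sigma|\le h$. If $\operatorname{ord}_{\sigma^-}g=\kappa_\Phi(\sigma^-)$, the equality case of Lemma 2.1 gives $\operatorname{ord}_\sigma(g*X)=\kappa_\Phi(\sigma)-1$. If $\operatorname{ord}_{\sigma^-}g>\kappa_\Phi(\sigma^-)$, the lemma gives $\operatorname{ord}_\sigma(g*X)\ge\kappa_\Phi(\sigma)$.

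So $g*X\in U_h(\Phi)$ if and only if $\operatorname{ord}_{\sigma^-}g>\kappa_\Phi(\sigma^-)$ for all critical $\sigma$ with $|\sigma|\le h$. For $|\tau|>1$ these are precisely the additional conditions defining $U_{h-1}(\Phi^-)$. For $|\tau|=1$ the condition for $\sigma=\tau$ says that $g=0$. $\square$

**Proposition 2.3.** *If $\Phi$ has fewer than $n$ members, then for all $h\le\ell$ and all $\beta$*
$$\dim U_h(\Phi;n,\beta)=[T^h]F_{\Phi,n},\qquad F_{\Phi,n}=(1-T)^{-n}\prod_{\tau\in\Phi}(1-T^{|\tau|}).$$

*Proof.* *Step 1: an inequality.* Let $\Psi$ have at most $n-2$ members, and let $a$ be a point that occurs in members of $\Psi$ only as a first term, if at all. The spaces $U_h^k=U_h(\Psi+[a;k];n,\beta)$ form a chain
$$0=U_h^0\subset U_h^1\subset\dots\subset U_h^{h+1}=U_h(\Psi;n,\beta), \tag{2.3}$$
and directly from the definition
$$U_h^1=\theta(t_1/a)\cdots\theta(t_h/a)\;U_h(\Psi;n-1,\beta/a). \tag{2.4}$$
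Formula (2.4) holds for any $\Psi$ and $a$.

By the choice of $a$, no member of $\Psi$ with the same end as $\tau=[a;k]$ is longer than $\tau$. Let $X$ be the product of $\theta(u/c)$ over the ends $c$ of the members of $\Psi$, multiplied by an element of the appropriate space $H(n-\#\Psi,\cdot)$ that does not vanish at the end of $\tau$. Then Lemma 2.2 b) applies. Using it repeatedly, and then (2.4), we get
$$\dim U_h^k/U_h^{k-1}\ge\dim U_{h-k+1}(\Psi;n-1,\eta^{1-k}\beta/a),\qquad 1\le k\le h+1. \tag{2.5}$$

*Step 2: families whose members do not cover a whole coset of $\eta^{\mathbb Z}$ in $G$.* We use induction on $\#\Phi$, the empty family being clear. There is a covered point $a$ such that $a/\eta$ is not covered. Hence $\Phi=\Psi+[a;d]$, with $\Psi$ and $a$ as in Step 1.

By induction the right side of (2.5) is $[T^{h-k+1}]F_{\Psi,n-1}$. These numbers add up to $[T^h]F_{\Psi,n}$. By (2.3) and induction, the left sides have the same sum. So every inequality (2.5) is an equality, and
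$$\dim U_h(\Phi;n,\beta)=[T^h]\,(1+T+\dots+T^{d-1})F_{\Psi,n-1}=[T^h]F_{\Phi,n}.$$
If $\eta$ has infinite order in $G$, the proof is complete. Assume from now on that its order is finite. By (2.1) the order exceeds $\ell$.

*Step 3: deformation.* Let $h\ge1$. Discard the members longer than $\ell$, which affect neither side of the formula. Write the others as $[a_i;k_i]$, $i=1,2,\dots$, and for $w\in G$ let $\Phi_w$ consist of the strings $[w^ia_i;k_i]$. For all but finitely many $w$ these strings lie in distinct cosets, so Step 2 applies to $\Phi_w$.

Let $Y=\operatorname{Sym}^hC$. If $H(n,\beta)=H^0(C,\mathcal L)$, then $\mathcal F_h(n,\beta)=H^0(Y,\mathcal L^{(h)})$, where $\mathcal L^{(h)}$ is the descent of $\mathcal L^{\boxtimes h}$ to $Y$. For $1\le k\le h$ let $\Gamma_k\subset C\times G$ be the divisor which is the sum of the graphs $u=\eta^{-j}w^ia_i$ over all $i$ and $0\le j\le k-k_i$. Its fibre over $w$ has multiplicity $\kappa_{\Phi_w}([c;k])$ at $c$. The scheme $\Gamma=\bigsqcup_k\Gamma_k\times C^{h-k}$ is flat over $G$, and there is a finite map
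$$\psi:\Gamma\to Y\times G,\qquad(u,w,t_{k+1},\dots,t_h)\mapsto(\{u,\eta u,\dots,\eta^{k-1}u,t_{k+1},\dots,t_h\},w).$$
Let $\mathcal J$ be the kernel of $\mathcal O_{Y\times G}\to\psi_*\mathcal O_\Gamma$. Let $\mathcal I_w\subset\mathcal O_Y$ be the kernel of the restriction of this map to the fibre over $w$. Then
$$U_h(\Phi_w;n,\beta)=H^0(Y,\mathcal I_w\otimes\mathcal L^{(h)}).$$
The sheaf $\mathcal O/\mathcal J$ is torsion free over the smooth curve $G$, hence flat. So $\mathcal J$ is flat, and its fibres $\mathcal J_w$ are ideals contained in $\mathcal I_w$. Generic flatness of the cokernel of $\mathcal O\to\psi_*\mathcal O_\Gamma$ gives $\mathcal J_w=\mathcal I_w$ for generic $w$.

We claim that $\mathcal J_1=\mathcal I_1$. Suppose first that Step 2 applies to $\Phi$. Then $\mathcal I_1$ has the same Hilbert polynomial as a generic $\mathcal I_w$, hence as its subsheaf $\mathcal J_1$, and the claim follows. In general, fix $\xi\in Y$. The stalks of $\mathcal J_1$ and $\mathcal I_1$ at $\xi$ do not change if we discard the members not lying in the support of $\xi$, keeping the numbering of the others. Indeed, a graph of a discarded member passes through no point $(u,1)$ for which $[u;k]$ lies in that support. The remaining members cover at most $h\le\ell$ points, so Step 2 applies to them. This proves the claim.

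Semicontinuity now gives
$$\dim U_h(\Phi;n,\beta)\ge[T^h]F_{\Phi,n}\qquad\text{for all } n>\#\Phi \text{ and all }\beta. \tag{2.6}$$
Fix a generic $w$. The sheaves $\mathcal I_1\otimes\mathcal L^{(h)}$ and $\mathcal I_w\otimes\mathcal L^{(h)}$ have equal Euler characteristics. By Fujita's theorem [L, Theorem 1.4.35], Serre vanishing is uniform under twists by nef line bundles. A change of $\beta$ is a numerically trivial twist, so for large $n$ both sheaves have no higher cohomology for any $\beta$. Thus (2.6) is an equality for large $n$, all $\beta$ and all $h\le\ell$.

*Step 4: descent in $n$.* Suppose that (2.6) is an equality for $n$, and $n-1>\#\Phi$. Apply Step 1 with $\Psi=\Phi$ and an uncovered point $a$. Summing (2.5) and using (2.6), we obtain
$$[T^h]F_{\Phi,n}\ge\sum_{j=0}^h\dim U_{h-j}(\Phi;n-1,\eta^{-j}\beta/a)\ge\sum_{j=0}^h[T^{h-j}]F_{\Phi,n-1}=[T^h]F_{\Phi,n}.$$
Since $\beta$ is arbitrary, (2.6) is an equality for $n-1$. $\square$

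*Remark.* In setting (P) the function $X$ in Step 1 exists already for $\#\Psi\le n-1$. Hence in this setting, for $\eta$ not a root of unity, Steps 1 and 2 prove the proposition for $\#\Phi\le n$, with $H(0,\beta)=0$.

We return to the weight functions. Put
$$Z_{m,a}(u)=\chi_{m,a}(u)\prod_{i<m}\theta(u/y_i)\prod_{j>m}\theta(u/x_j).$$
In setting (P) we take $\chi_{m,a}=1$. In setting (E) we fix $\alpha\ne0$, take
$$\chi_{m,a}(u)=\theta\Big(\frac{\eta^{2\ell-2a}u}{\alpha_mx_m}\Big),\qquad\alpha_m=\alpha\prod_{i<m}x_i/y_i,$$
and assume that
$$\alpha_m\ne\eta^s\ \text{ in } G,\qquad 2\le m\le n,\quad 0\le s\le2\ell-2. \tag{2.7}$$
For $h\le\ell$ let $W_h$ be the span of the products, taken from left to right,
$$Z_{\lambda_1,1}*\dots*Z_{\lambda_h,h}=\sum_{\pi\in S_h}\prod_aZ_{\lambda_a,a}(t_{\pi_a})\prod_{a<b}\zeta(t_{\pi_a},t_{\pi_b}),\qquad\lambda\in\mathcal P_{h,n}. \tag{2.8}$$
Then $W_h\subset\mathcal F_h(n,\beta_h)$, where $\beta_h=\eta^{h+1-2\ell}\alpha x_1\cdots x_n$. In setting (P) we have $W_\ell=W$.

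For $c\in G$ and a string $\sigma=(c_1,\dots,c_k)$ set
$$\nu_m(c)=\#\{i<m\mid y_i=c\}+\#\{j>m\mid x_j=c\},\qquad\gamma(\sigma)=\min_{\lambda\in\mathcal P_{k,n}}\sum_{a=1}^k\nu_{\lambda_a}(c_a).$$

**Proposition 2.4.** *There is a family $\Phi$ with fewer than $n$ members such that $\varepsilon_\Phi\le\nu_1$, $\kappa_\Phi(\sigma)=\gamma(\sigma)$ for $|\sigma|\le\ell$, and $W_h=U_h(\Phi;n,\beta_h)$ for $h\le\ell$.*

*Proof.* We use induction on $n$. For $n=1$ take the empty family. The space $\mathcal F_h$ is then one-dimensional, and the product (2.8) is nonzero, since by Lemma 2.1 its order on a string of length $h$ is finite.

Let $n\ge2$. Define $W_h^s$ and $\gamma^s$ like $W_h$ and $\gamma$, using only those $\lambda$ with $\omega_{1,\lambda}\le s$. Separating a last part equal to $1$ gives, for $\sigma$ with end $c$,
$$W_h^{s+1}=W_h^s+W_{h-1}^s*Z_{1,h},\qquad\gamma^{s+1}(\sigma)=\min\{\gamma^s(\sigma),\ \gamma^s(\sigma^-)+\nu_1(c)\}. \tag{2.9}$$
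We construct families $\Phi^0,\dots,\Phi^\ell$, each with fewer than $n$ members, with these properties:

1. $\kappa_{\Phi^s}=\gamma^s$ on strings of length at most $\ell$.
2. $W_h^s=U_h(\Phi^s)$ for $h\le\ell$.
3. Either $\varepsilon_{\Phi^s}\le\nu_1$, or this inequality fails only at $b=\eta^sy_1$. In the latter case $\varepsilon_{\Phi^s}(b)=\nu_1(b)+1$, and some member of length greater than $s$ has end $b$.

Let $\Phi'$ be the family given by induction for $x_2,\dots,x_n$, $y_2,\dots,y_n$, with $\alpha_2$ in place of $\alpha$. Put $\Phi^0=\Phi'+[y_1;1]$. Properties 1 and 3 follow from the definitions, and property 2 follows from (2.4).

Suppose that $\Phi^s$ is constructed and $\varepsilon_{\Phi^s}\le\nu_1$. Then $\kappa_{\Phi^s}(\sigma)\le\kappa_{\Phi^s}(\sigma^-)+\nu_1(c)$. By (2.9) and Lemma 2.1 we have $\gamma^{s+1}=\gamma^s$ and $W_h^{s+1}=W_h^s$. So we take $\Phi^{s+1}=\Phi^s$.

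In the other case write $\Phi^s=\Psi+\tau$, where $\tau$ is a longest member with end $b$, and take $\Phi^{s+1}=\Psi+\tau^+$. Property 3 is preserved, since $\varepsilon_\Psi\le\nu_1$. Property 1 follows from (2.9) and Lemma 2.2 a) with $\nu=\nu_1$.

We check property 2. For $h\le s$ we have $W_h^{s+1}=W_h^s$, and $\gamma^{s+1}=\gamma^s$ on strings of length at most $h$, so neither side changes. Let $h>s$. In setting (E),
$$\chi_{1,h}(b)=\theta(\eta^{2\ell-2h+s}/\alpha_2)\ne0$$
by (2.7). So in both settings Lemma 2.2 b) applies to $X=Z_{1,h}$, with $\nu(c)=\operatorname{ord}_cX$. By Proposition 2.3 both spaces in (2.2) have dimension
$$[T^h]\,(T^{|\tau|}-T^{|\tau|+1})F_{\Psi,n}.$$
The injection (2.2) is therefore onto, and
$$U_h(\Phi^{s+1})=U_h(\Phi^s)+U_{h-1}(\Phi^s)*Z_{1,h}=W_h^{s+1}.$$

Finally, $W_h^\ell=W_h$, and $\gamma^\ell=\gamma$ on strings of length at most $\ell$. If $\varepsilon_{\Phi^\ell}\le\nu_1$, take $\Phi=\Phi^\ell$. Otherwise remove the member of length greater than $\ell$ given by property 3. This does not affect properties 1 and 2. $\square$

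It remains to express $\Phi$ in terms of resonances. Regard a resonance $(i,j)$ as an edge joining a vertex labelled $y_i$ to a vertex labelled $x_j$. Different indices give different vertices, even if the values coincide. We use two classical theorems on bipartite graphs [S, Chapters 16, 17].

*König's theorem:* the largest size of a matching equals the least size of a vertex set meeting all edges.

*Egerváry's theorem:* for nonnegative integer edge weights $w_{ij}$, the largest weight of a matching equals the minimum of $\sum a_i+\sum b_j$ over nonnegative integers with $a_i+b_j\ge w_{ij}$ on all edges.

**Lemma 2.5.** *We have $\gamma(\sigma)=\kappa(\sigma)$ for $|\sigma|\le\ell$. The family $\Phi$ of Proposition 2.4 satisfies $F_{\Phi,n}\equiv F\pmod{T^{\ell+1}}$.*

*Proof.* Let $\sigma=(c_1,\dots,c_k)$, $k\le\ell$. The resonances contained in $\sigma$ are the pairs $i<j$ with $y_i=c_a$, $x_j=c_b$, $a\le b$. Call a vertex set meeting all of them a cover for $\sigma$.

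For $\lambda\in\mathcal P_{k,n}$ let $K_\lambda$ consist of the vertices $y_i=c_a$ with $i<\lambda_a$ and the vertices $x_j=c_b$ with $j>\lambda_b$. Its size is $\sum_a\nu_{\lambda_a}(c_a)$. It is a cover, since an edge missing it would give $i\ge\lambda_a\ge\lambda_b\ge j$.

Conversely, let $K$ be a cover. Let $\lambda_a$ be the least $i$ such that $y_i\in\{c_1,\dots,c_a\}$ and the vertex $y_i$ is not in $K$. If there is no such $i$, let $\lambda_a=n$. Then $\lambda\in\mathcal P_{k,n}$. A vertex $y_i=c_a$ outside $K$ has $i\ge\lambda_a$ by definition. A vertex $x_j=c_b$ outside $K$ has $j\le\lambda_b$, because $K$ is a cover. So $K_\lambda\subset K$, and König's theorem gives $\gamma(\sigma)=\kappa(\sigma)$.

Next, $d_1\le\dots\le d_r$. Indeed, the union of optimal matchings of sizes $s-1$ and $s+1$ has a path component with one more edge from the second. Switching along it gives two matchings of size $s$, so $2\mu_s\le\mu_{s-1}+\mu_{s+1}$.

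Fix $k\le\ell$ and write $u_+=\max(u,0)$. Give the edge $(i,j)$ the weight $(k+1-d_{ij})_+$, which is the number of strings of length $k$ containing it. The largest weight of a matching is
$$E_k=\max_{0\le s\le r}\big(s(k+1)-\mu_s\big)=\sum_{s=1}^r(k+1-d_s)_+.$$
Restricting a matching of largest weight to each string gives $\sum_{|\sigma|=k}\kappa(\sigma)\ge E_k$.

For the opposite inequality take $a_i,b_j$ from Egerváry's theorem. For a string $\sigma$ of length $k$, select the vertices $y_i$ lying among its first $a_i$ terms and the vertices $x_j$ lying among its last $b_j$ terms. They form a cover, since a missed edge would give $k\ge a_i+d_{ij}+b_j\ge k+1$. The vertex $y_i$ is selected for at most $a_i$ strings, and $x_j$ for at most $b_j$ strings. Hence $\sum_{|\sigma|=k}\kappa(\sigma)\le E_k$.

Since $\kappa=\gamma=\kappa_\Phi$, we have proved that
$$\sum_{\tau\in\Phi}(k+1-|\tau|)_+=\sum_{s=1}^r(k+1-d_s)_+,\qquad 0\le k\le\ell.$$
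Taking differences in $k$, we see that each integer $1,\dots,\ell$ occurs equally often among the $|\tau|$ and among the $d_s$. $\square$

*Proof of Theorem 1.1.* In setting (P), Proposition 2.4 and Lemma 2.5 give $W=U_\ell(\Phi)$, with $\kappa_\Phi=\kappa$ on strings of length at most $\ell$. This is a). Proposition 2.3 and the second claim of Lemma 2.5 give b). $\square$

*Proof of Theorem 1.2.* As in [T], we use biorthogonality. For $\mu\in\mathcal P_{\ell,n}$ let $x\triangleright\mu$ be the concatenation of the strings $(\eta^{1-\omega_{m,\mu}}x_m,\dots,x_m)$, $m=1,\dots,n$. For generic parameters define a symmetric bilinear form on $\mathcal F$ by iterated residues:
$$\langle f,g\rangle=\sum_\mu\operatorname*{Res}_{t=x\triangleright\mu}\frac{f(t)g(t)\,dt_1\cdots dt_\ell}{\prod_{a,m}(t_a-x_m)(t_a-y_m)\prod_{a\ne b}\zeta(t_a,t_b)}.$$
Then $\langle P'_\lambda,P_\mu\rangle=\delta_{\lambda\mu}/N_\lambda$, see [TV, Theorem C.9] and [T, Theorem 2.1, Lemma 2.3]. The tensor inverse to a symmetric form is symmetric, so
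$$\sum_\lambda N_\lambda P'_\lambda(v)P_\lambda(t)=\sum_\lambda N_\lambda P'_\lambda(t)P_\lambda(v). \tag{2.10}$$
Both sides are polynomials in the parameters, so (2.10) holds for all their values.

Apply to (2.10), in the variables $v$, a functional $\phi\in\mathcal F^*$ that vanishes on $W$. We get $\sum_\lambda N_\lambda\phi(P'_\lambda)P_\lambda=0$. By Theorem 1.1 a), the functionals occurring in (1.3) vanish on $W$ and span its annihilator $W^\perp$. This proves (1.3).

Let $\bar x,\bar y$ be the reversed sequences, and $\bar\lambda_a=n+1-\lambda_{\ell+1-a}$. Then $P'_\lambda(t;x;y)=P_{\bar\lambda}(t;\bar x;\bar y)$. Under (1.4) the sequences $\bar x,\bar y$ have no resonance of length at most $\ell$, so the $P'_\lambda$ form a basis of $\mathcal F$ by Theorem 1.1. Also $N_\lambda\ne0$. Thus $\phi\mapsto(N_\lambda\phi(P'_\lambda))_\lambda$ embeds $W^\perp$ into the space of identities. Both spaces have dimension $\dim\mathcal F-\dim W$. $\square$

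*Proof of Proposition 1.3.* By Theorem 1.1, only roots of unity of order $e\le\ell$ remain.

Let $\eta=1$. Then $F=(1-T)^{r-n}$, and by (1.1) $W$ is the $\ell$-th symmetric power of the span of $X_1,\dots,X_n$. This span does not depend on $\eta$. By Theorem 1.1 a) in one variable, its dimension is $n-\sum_c\kappa([c;1])=n-r$. So the formula holds.

Let $2\le e\le\ell$. Take $n=3$, $y_1=x_3=1$, $x_2=y_2=\eta$. Then $d_{13}=1$, $d_{12}=2$, $d_{23}=e$. Hence $(d_1,d_2)=(1,e+1)$ and $[T^\ell]F=e+1$.

After division by $u-1$, the polynomials $X_1,X_2,X_3$ become $u-\eta$, $u-1$, $u-\eta$. Thus $Q_\lambda=P_\lambda/\prod_a(t_a-1)$ has degree at most one in each variable. Substitute $t_a=\eta^{a-1}$, $a\le e$, in the expression for $Q_\lambda$ given by (1.1). A term vanishes unless $\varphi_1\ge\dots\ge\varphi_e\ge\varphi_1$, and in that case one of its linear factors vanishes. So all $Q_\lambda$ lie in the kernel of this substitution.

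On symmetric polynomials of degree at most one in each variable, the substitution is dual to multiplication of binary forms of degree $\ell-e$ by a nonzero form of degree $e$. Its kernel therefore has dimension $e$. Hence $\dim W\le e<[T^\ell]F$. $\square$

## 3. Tensor products of evaluation modules over $U_q(\widetilde{\mathfrak{gl}_2})$

We follow the conventions of [T, Section 3]. Let $q\neq0$ not be a root of unity. Let $V_1,\dots,V_n$ be highest weight $U_q(\mathfrak{sl}_2)$-modules with highest weights $q^{\Lambda_m}$ and generating vectors $v_m$. Let $M$ be the submodule of $V_1(z_1)\otimes\dots\otimes V_n(z_n)$ generated by $v=v_1\otimes\dots\otimes v_n$, and let $M_\ell$ be its weight subspace $\ell$ steps below $v$. Put
$$\eta=q^2,\qquad x_m=q^{2\Lambda_m}z_m,\qquad y_m=q^{-2\Lambda_m}z_m.$$
The series $B(u)=u^{-1}L^+_{12}(u)$ acts as a polynomial $B_0+\dots+B_{n-1}u^{n-1}$ with commuting coefficients.

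**Theorem 3.1.** a) *Let the $V_m$ be Verma modules. Then $\sum_\ell\dim M_\ell\,T^\ell=F(T)$. As a module over $\mathbb C[B_0,\dots,B_{n-1}]$, the space $M$ is generated by $v$ with the defining relations*
$$\frac{\partial^d}{\partial u^d}\,B(u)B(\eta u)\cdots B(\eta^{k-1}u)\Big|_{u=c}\,v=0,\qquad k\ge1,\quad c\neq0,\quad 0\le d<\kappa([c;k]). \tag{3.1}$$

b) *Let the $V_m$ be irreducible. Then the same holds, with pairs $i=j$ also admitted as resonances in the definitions of $F$ and $\kappa$.*

*Proof.* By the commutation relations of the algebraic Bethe ansatz [KBI], $M_\ell$ is spanned by the vectors $B(t_1)\cdots B(t_\ell)v$. For Verma modules the coordinates of this vector in the standard monomial basis are nonzero constant multiples of the $P_\lambda(t)$, see [T, Proposition 3.3].

Identify the dual of the degree $\ell$ part of the polynomial ring with $\mathcal F$ by $\phi\mapsto\phi(B(t_1)\cdots B(t_\ell))$. Then $M_\ell^*$ becomes $W$. The annihilator of the ideal given by (3.1) becomes the right side of Theorem 1.1 a). This proves a).

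For b), define $s_m\ge0$ by $x_m=\eta^{s_m}y_m$, with $s_m=\infty$ if there is no such integer. Then $\dim V_m=s_m+1$, and $M_\ell^*$ is the span of the $P_\lambda$ with $\omega_{m,\lambda}\le s_m$ for all $m$.

Run the construction of Proposition 2.4 starting from $n=0$ and the empty family. When the index $m$ is added, stop at $s=s_m$ if $s_m\le\ell$, and proceed as before otherwise. The resulting family has at most $\#\{j\ge m\mid x_j=c\}$ members with end $c$, which is the bound needed to add the index $m-1$. The number of members may now equal the number of factors, as allowed by the remark after Proposition 2.3. We obtain $M_\ell^*=U_\ell(\Phi;n,\beta)$.

Compare this with the unmodified construction for the sequences $(1,x_1,\dots,x_n)$ and $(y_1,\dots,y_n,1)$ of length $n+1$. When $y_m$ is added there, the function $\nu_1$ is larger by one at $x_m$ and the same elsewhere. So the steps with $s<s_m$ agree, and the later steps change nothing. Both constructions therefore give the same $\Phi$. The resonances of the longer sequences correspond to the pairs $i\le j$. Now Lemma 2.5 and the remark after Proposition 2.3 give b). $\square$

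## 4. Elliptic identities

We now use setting (E), so that strings, resonances, $\kappa$ and $F$ are defined modulo $p^{\mathbb Z}$. The elliptic weight functions of [T] are
$$\Xi_\lambda(t;x;y;\alpha)=\prod_{m=1}^n\prod_{s=1}^{\omega_{m,\lambda}}\frac{\theta(\eta)}{\theta(\eta^s)}\cdot Z_{\lambda_1,1}*\dots*Z_{\lambda_\ell,\ell}.$$
They lie in $\mathcal E=\mathcal F_\ell(n,\eta^{1-\ell}\alpha x_1\cdots x_n)$.

**Theorem 4.1.** *Assume* (2.1) *and* (2.7). *For all $x,y$ the span of the functions $\Xi_\lambda$ equals*
$$\{f\in\mathcal E\mid\operatorname{ord}_\sigma f\ge\kappa(\sigma)\ \text{ for }|\sigma|\le\ell\}$$
*and has dimension $[T^\ell]F$.*

*Proof.* The span is $W_\ell$. Apply Propositions 2.3, 2.4 and Lemma 2.5 in setting (E). $\square$

*Remark.* None of the conditions (2.7) can be omitted. Together they say that the $\alpha$-dependent factors in the determinant formula [T, (4.9)] are nonzero. If one of them fails, the $\Xi_\lambda$ are dependent even when there are no resonances.

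The dual functions are
$$\Xi'_\lambda(t;x;y;\alpha)=\Xi_{\bar\lambda}(t;\bar x;\bar y;\bar\alpha),\qquad\bar\alpha=\eta^{2\ell-2}/\alpha_{n+1}. \tag{4.1}$$
They lie in $\mathcal E'=\mathcal F_\ell(n,\eta^{\ell-1}\alpha^{-1}y_1\cdots y_n)$. This is formula (4.2) of [T] with $\alpha\eta^{2a-2\ell}$ in place of the printed $\alpha\eta^{2\ell-2a}$. The change is needed for all terms of that formula to have the same multipliers. Set $\alpha_{m,\lambda}=\alpha_m\prod_{i<m}\eta^{-2\omega_{i,\lambda}}$ and
$$D_\lambda=\prod_{m=1}^n\prod_{s=0}^{\omega_{m,\lambda}-1}\frac{\theta(\eta^{s+1})\,\theta(\eta^{-s}x_m/y_m)}{\theta(\eta^s/\alpha_{m,\lambda})\,\theta(\eta^{1-s-\omega_{m,\lambda}}\alpha_{m,\lambda}x_m/y_m)}.$$

**Theorem 4.2.** *Assume* (2.1), *and assume* (2.7) *for all $m=1,\dots,n+1$, so that the $D_\lambda$ are finite. For every string $[c;k]$ with $k\le\ell$, every $0\le d<\kappa([c;k])$ and all nonzero $v_{k+1},\dots,v_\ell$,*
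$$\sum_{\lambda\in\mathcal P_{\ell,n}}D_\lambda\;\frac{\partial^d}{\partial u^d}\Xi'_\lambda(u,\eta u,\dots,\eta^{k-1}u,v_{k+1},\dots,v_\ell)\Big|_{u=c}\;\Xi_\lambda(t)=0. \tag{4.2}$$
*If* (1.4) *holds in $G$, these identities span all linear relations among the $\Xi_\lambda$.*

*Proof.* For generic parameters consider the pairing of $\mathcal E'$ and $\mathcal E$ given by
$$\langle f,g\rangle=\sum_\mu\operatorname*{Res}_{t=x\triangleright\mu}\frac{f(t)g(t)\prod_adt_a/t_a}{\prod_{a,m}\theta(t_a/x_m)\theta(t_a/y_m)\prod_{a\ne b}\zeta(t_a,t_b)}.$$
By [TV, Theorem C.9] and [T, Theorem 4.3], $\langle\Xi'_\lambda,\Xi_\mu\rangle=A\,\delta_{\lambda\mu}/D_\lambda$, where $A\ne0$ depends only on $\ell,\eta,p$. Hence
$$K(v,t)=\sum_\lambda D_\lambda\,\Xi'_\lambda(v)\,\Xi_\lambda(t)$$
is $A$ times the tensor inverse to the pairing.

Replacing $x,y$ by $\bar x,\bar y$, with $\alpha$ fixed, changes neither the two spaces nor the pairing. Indeed, the integrand is symmetric, and for generic parameters the residues along different strings can be taken in any order. So $K$ does not change, and (4.1) gives the identity of meromorphic functions
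$$K(v,t)=\sum_\lambda D_\lambda(\bar x;\bar y;\alpha)\;\Xi_{\bar\lambda}(v;x;y;\bar\alpha)\;\Xi_\lambda(t;\bar x;\bar y;\alpha).$$
Both sides are regular at the given $x,y,\eta$ when $\alpha$ is generic. Theorem 4.1, with $\bar\alpha$ in place of $\alpha$, then gives $\operatorname{ord}_\sigma K\ge\kappa(\sigma)$ in the variables $v$. This is (4.2) for generic $\alpha$, and by continuity for all $\alpha$ allowed in the theorem.

The functionals occurring in (4.2) span the annihilator of the subspace $U_\ell(\Phi)\subset\mathcal E'$, where $\Phi$ is the family of Proposition 2.4. By Proposition 2.3 and Lemma 2.5 this annihilator has dimension $\binom{n+\ell-1}{\ell}-[T^\ell]F$. By Theorem 4.1 this is also the dimension of the space of relations.

Now assume (1.4). Then $D_\lambda\ne0$, and $\bar x,\bar y$ have no resonance of length at most $\ell$. For the data $\bar x,\bar y,\bar\alpha$ the numbers $\alpha_m$ are replaced by $\eta^{2\ell-2}/\alpha_{n+2-m}$, so (2.7) holds for them. By (4.1) and Theorem 4.1 the $\Xi'_\lambda$ form a basis of $\mathcal E'$. Therefore $\phi\mapsto(D_\lambda\phi(\Xi'_\lambda))_\lambda$ is injective, and it maps the annihilator onto the space of relations. $\square$

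*Remark.* The elliptic identity [T, Theorem 4.1] is the case $k=\ell$, $d=0$, $c=y_i=\eta^{1-\ell}x_j$ of (4.2), with a common factor cancelled.
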